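# The continuum limit of the stochastic basin entropy in delayed systems: collapse onto a curve and an infinite-dimensional alternative

Claude

*Autonomous unpublished manuscript*

## Abstract

The stochastic basin entropy measures predictability in a delayed system by sampling random boxes in the $N$-dimensional state space of a discretization. Its convergence has been examined numerically at fixed $N$. We determine its limit as $N\to\infty$ for the Mackey-Glass equation. The basin entropy and all the basin fractions converge to those of one explicit curve of exponential histories, so that the method ends up measuring a one-dimensional cross-section. When this curve lies inside one basin, the entropy and all other fractions are exponentially small in $N$. We then introduce boxes whose coordinates are correlated in time. The resulting entropy converges to a quantity defined on the space of histories, gives positive weight to every basin that meets the sampled region, and obeys sharp bounds in terms of the basin fractions. It can be estimated with a number of trajectories independent of $N$.

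**The initial condition of a delayed system is a function. A natural way to choose one at random is to draw an independent value at each time step, and a finer step then seems to explore more of the state space. We prove that the opposite happens. The dynamics averages the independent values, and after one delay interval only the most recent one is remembered. Giving the random histories a fixed correlation time removes this effect at essentially no extra cost.**

## I. Introduction

In a multistable system, prediction starts with deciding which attractor will be reached. Two common measures of this uncertainty are the basin fraction [1] and the basin entropy [2]. The first is the probability of reaching a given attractor. The second is the uncertainty that remains when the initial condition is known to lie in a small box. The errors of basin entropy estimates have been studied in finite dimension [3], most recently by Haerter *et al.* [4], who give Bayesian error estimates and treat a 300-dimensional network.

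For delayed systems there is no uniform measure on the state space, and a probability law for the histories must be chosen [5,6]. Leng, Lin and Kurths [7] defined basin fractions through finite expansions in orthogonal bases. Basin entropies have been computed on parametric families of histories [8]. To avoid depending on such a family, Tarigo, Stari and Martí [9] introduced the stochastic basin entropy. They replaced the Mackey-Glass equation [10] by a map of dimension $N=396$ [11], drew the boxes at random, and observed numerically that the estimate settles as the numbers of boxes and trajectories grow. They interpreted the result as a representative sample of the infinite-dimensional space. This interpretation concerns the limit $N\to\infty$, which to our knowledge has not been studied.

The mechanism that governs this limit has precedents. Krapivsky, Luck and Mallick [12] found self-averaging in equations with a rapidly varying random delay. Limit theorems for independent initial phases also control basin sizes in rings of oscillators [13,14].

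Here we find the limit of the method of Ref. [9] (Theorem 1), and we give large-deviation bounds for the basins that it loses (Theorem 2). Theorem 3 relates the entropy to the basin fractions uniformly in $N$. Theorem 4 provides a stochastic basin entropy whose limit is infinite-dimensional. All results are analytical.

## II. The Mackey-Glass model and its discrete map

We consider

$$\dot x(t)=-x(t)+f(x(t-\Gamma)),\qquad f(x)=\frac{\alpha x}{1+|x|^n},\quad n>1. \tag{1}$$

For $x\ge0$, and for all $x$ if $n$ is even, this is the usual nonlinearity. The general results use only that $f$ is bounded and has a Lipschitz constant $\lambda>0$. The state space is $C=C([-\Gamma,0])$ with the supremum norm, and $F^t$ denotes the semiflow.

With $h=\Gamma/N$ and $q=e^{-h}$, the map of Refs. [9,11] reads

$$y_k=qy_{k-1}+(1-q)f(y_{k-N}),\qquad k\ge1. \tag{2}$$

Its initial state is $X_i=y_{1-i}$, $i=1,\dots,N$, with values in an interval $[a,b]$. We interpolate $y(kh)=y_k$ for $t\geq0$ by solving $\dot y=-y+f(y_{k-N})$ on the $k$th step. For $t\ge\Gamma$, let $Y_t\in C$ be the segment $Y_t(\theta)=y(t+\theta)$. If $R=\max(|a|,|b|,\sup|f|)$, then $|y|\le R$ and $|\dot y|\le2R$.

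Let $A_1,\dots,A_K$ be disjoint attractors of Eq. (1), that is, compact invariant sets that attract a neighborhood uniformly. They may be chaotic, and the list need not be complete. Fix $\delta>0$ such that their closed $2\delta$-neighborhoods are disjoint and uniformly attracted. The basins $B_j$ are open. We put $J(\psi)=j$ on $B_j$ and $J(\psi)=0$ elsewhere. The entrance time

$$\tau(\psi)=\inf\{t\geq 0:\operatorname{dist}(F^t\psi,A_j)<\delta\text{ for some }j\}$$

is finite exactly when $J(\psi)\ne0$. The sets $\{\tau<t\}$ are open, so $\tau$ is bounded on compact subsets of $\bigcup_j B_j$.

A trajectory of the map is classified after a transient $T$. Its label is $J_N=j$ if $\operatorname{dist}(Y_T,A_j)<\delta$, and $J_N=0$ if there is no such $j$. We allow $T=\infty$, meaning that the inequality must hold for all large times. Attractors of the map that approximate the same $A_j$ are thus counted together.

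We first compare the two labels. The argument for long times is the standard one for attractors under discretization [15].

**Lemma 1.** *For $s\ge\Gamma$, $t\ge0$ and $\psi\in C$,*

$$\|Y_{s+t}-F^t\psi\|\le(\|Y_s-\psi\|+2Rh)\,e^{\lambda t}.$$

*Proof.* At a time $r>\Gamma$, the forcing of $y$ differs from $f(y(r-\Gamma))$ by at most $2\lambda Rh$. Let $x$ solve Eq. (1) with segment $\psi$ at time $s$, and put $E(t)=2Rh+\max_{[s-\Gamma,s+t]}|y-x|$. Variation of constants gives $E(t)\le E(0)+\lambda\int_0^tE$, and Gronwall's inequality applies. ∎

**Lemma 2.** *There are $T_1$ and $N_0$ with the following property. Suppose that $N\ge N_0$, $t\geq0$ and*

$$(\|Y_\Gamma-\psi\|+2Rh)\,e^{\lambda t}\le\delta. \tag{3}$$

*(i) If $\tau(\psi)\le t$, then $J_N=J(\psi)$ for all $T\in[\Gamma+t+T_1,\infty]$.*

*(ii) If $\tau(\psi)=\infty$, then $J_N=0$ for all $T\in[\Gamma,\Gamma+t]$.*

*Proof.* Choose $T_1>0$ such that, at all times $r\ge T_1$, $F^r$ maps the closed $2\delta$-neighborhood of each $A_j$ into its $\delta/2$-neighborhood. Choose $N_0$ such that $2Rhe^{2\lambda T_1}<\delta/2$ for $N\ge N_0$. If $Y_s$ is within $2\delta$ of $A_j$, Lemma 1 gives $\operatorname{dist}(Y_{s+r},A_j)<\delta$ for $r\in[T_1,2T_1]$. Restarting at $s+T_1,s+2T_1,\dots$ extends this to all $r\ge T_1$.

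In case (i), Eq. (3) and Lemma 1 allow us to take $s=\Gamma+\tau(\psi)$ and $j=J(\psi)$. In case (ii), the orbit of $\psi$ stays farther than $2\delta$ from every $A_j$, and $Y_T$ is within $\delta$ of that orbit. ∎

Now let $\psi$ be a random element of $C$. We call the transients $T=T_N\to\infty$ *admissible* for $\psi$ if at least one of the following holds:

- **(A)** $T_N\le\beta\log N$ for some $\beta<1/(2\lambda)$.
- **(B)** $P(J(\psi)=0)=0$.

Condition (A) assumes nothing about the basins or their boundaries. Condition (B) allows arbitrarily long transients, including $T=\infty$.

**Lemma 3.** *Suppose that $N^\gamma\|Y_\Gamma-\psi\|\to0$ in probability for every $\gamma<1/2$. For admissible transients, $P(J_N\ne J(\psi))\to0$.*

*Proof.* Under (B), fix $t$. Equation (3) holds with probability tending to one, so $\limsup P(J_N\ne J(\psi))\le P(\tau(\psi)>t)$. This tends to zero as $t\to\infty$.

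Under (A), take $t=T_N-\Gamma$. Since $e^{\lambda t}\le N^{\lambda\beta}$ and $\lambda\beta<1/2$, Eq. (3) again holds with probability tending to one, for this $t$ and all smaller ones. By Lemma 2, the labels can then differ only if $T_N-\Gamma-T_1<\tau(\psi)<\infty$. The probability of this event tends to zero. ∎

## III. Stochastic basin entropy at fixed dimension

Let $\mathbf c$ denote the random box and let $p_j(\mathbf c)=P(J_N=j\mid\mathbf c)$. With natural logarithms, the basin entropy and the basin fractions are

$$S_N=-E\sum_{j=0}^Kp_j\log p_j=H(J_N\mid\mathbf c),\qquad v_j=P(J_N=j),$$

where $H(\cdot\mid\cdot)$ is the conditional Shannon entropy.

We speak of *independent sampling* when $\mathbf c=(c_1,\dots,c_N)$ and the pairs $(c_i,X_i)$ are independent copies of a pair $(c,u)$. The law $\nu$ of $u$ is assumed to have support $[a,b]$. There are two main cases.

- **Sliding boxes.** The center $c$ is uniform on $[a+\varepsilon/2,b-\varepsilon/2]$, and $u$ is uniform on $[c-\varepsilon/2,c+\varepsilon/2]$. This is the scheme of Ref. [9], where $[a,b]=[0,2]$ and $\varepsilon=0.3$.
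- **Regular lattice.** The value $u$ is uniform on $[a,b]$, and $c$ is the cell that contains it.

Two standard facts will be needed. First, let $\hat S$ be the average over $N_b$ independent boxes of the empirical entropy of $L$ trajectories per box. With probability at least $1-2e^{-2s^2}$,

$$|\hat S-S_N|\le\log(1+K/L)+\frac{s\log(K+1)}{\sqrt{N_b}}. \tag{4}$$

Indeed, the bias in one box is the expected Kullback-Leibler divergence of the empirical frequencies from $p$. It is at most $\log(1+E\chi^2)\le\log(1+K/L)$ [16]. The second term is Hoeffding's inequality [17] for variables in $[0,\log(K+1)]$. Equation (4) holds for every sampling scheme and does not involve $N$.

Second, if two labels $J,J'\in\{0,\dots,K\}$ differ with probability at most $d\leq 1$, then

$$|H(J\mid\mathbf c)-H(J'\mid\mathbf c)|\le d\log(eK/d). \tag{5}$$

This follows from $H(J\mid\mathbf c)\le H(J'\mid\mathbf c)+H(J\mid J')$ and Fano's inequality [18].

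Equation (4) accounts for the convergence in $N_b$ and $L$ seen in Ref. [9]. What remains is to identify the number being estimated.

## IV. Reducing the high-dimensional state space to a curve

Let $m=\int f\,d\nu$ and $w=\max_{[a,b]}f-\min_{[a,b]}f$. Consider the curve of histories

$$\psi_u(\theta)=m+(u-m)e^{-(\theta+\Gamma)},\qquad u\in[a,b]. \tag{6}$$

Its basin entropy and basin fractions are those of a one-dimensional problem:

$$S^*=H(J(\psi_u)\mid c),\qquad v_j^*=\nu\{u:J(\psi_u)=j\}.$$

**Theorem 1.** *For independent sampling the following hold.*

*(a) For every $N$ and $r>0$,*

$$P(\|Y_\Gamma-\psi_{X_1}\|>r)\le2N\exp\left(-\frac{4Nr^2}{w^2\Gamma}\right).$$

*(b) For transients admissible for $\psi_{X_1}$, we have $S_N\to S^*$ and $v_j\to v_j^*$ for all $j$.*

*(c) Suppose that $\nu\{u:\tau(\psi_u)>t\}=O(e^{-\kappa t})$ for some $\kappa>0$, and take $T=\infty$. With $d_N=(\log N/N)^{\kappa/2\lambda}$,*

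$$|v_j-v_j^*|=O(d_N),\qquad|S_N-S^*|=O(d_N\log N).$$

*Proof.* (a) On $[0,\Gamma]$ put $D(t)=y(t)-m-(X_1-m)e^{-t}$. Then $D(0)=0$, and on the $k$th step

$$\dot D=-D+\xi_k,\qquad \xi_k=f(X_{N+1-k})-m.$$

The function $D$ is monotone on each step, so $|D|$ is largest at a node. At the nodes,

$$D(kh)=(1-q)\sum_{i=1}^kq^{k-i}\xi_i. \tag{7}$$

The $\xi_i$ are independent and centered, and each lies in an interval of length $w$. The squared weights sum to at most

$$\frac{1-q}{1+q}=\tanh\frac h2\le\frac{\Gamma}{2N}.$$

Hoeffding's inequality and a union bound over the $N$ nodes give (a).

(b) By (a), Lemma 3 applies, and so $P(J_N\ne J(\psi_{X_1}))\to0$. This proves the convergence of the fractions. Since $(c_1,X_1)$ is independent of $c_2,\dots,c_N$, we have $H(J(\psi_{X_1})\mid\mathbf c)=S^*$. Equation (5) gives $S_N\to S^*$.

(c) Choose $t$ and $r$ by

$$e^{2\lambda t}=\frac{\delta^2N}{w^2\Gamma(1+\kappa/2\lambda)\log N},\qquad r=\frac\delta2e^{-\lambda t}.$$

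For large $N$ we have $2Rh\le r$, and by (a), Eq. (3) fails with probability at most $2N^{-\kappa/2\lambda}$. Also $P(\tau(\psi_{X_1})>t)=O(d_N)$. By Lemma 2(i) the labels differ with probability $O(d_N)$, and Eq. (5) finishes the proof. ∎

The theorem makes a concrete prediction for sliding boxes. Suppose that the label changes $M$ times along the curve, at points at least $\varepsilon$ apart and at least $\varepsilon$ from $a$ and $b$. As a box slides across one of these points, the proportion $p$ of one label runs linearly through $[0,1]$. The binary entropy has mean $1/2$ on this interval, which is the one-dimensional case of the flat-boundary computation in Ref. [3]. Hence

$$S^*=\frac{M\varepsilon}{2(b-a-\varepsilon)}. \tag{8}$$

For the settings of Ref. [9], this is an integer multiple of $3/34$.

The curve also depends on how the boxes are placed. For $n=4$, a primitive of $f$ is $\frac\alpha2\arctan x^2$. The lattice on $[0,2]$ therefore has $m=\frac\alpha4\arctan4\approx0.331\alpha$. For sliding boxes, $\nu$ has density

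$$\frac{\min\{1,(x-a)/\varepsilon,(b-x)/\varepsilon\}}{b-a-\varepsilon}. \tag{9}$$

With $\varepsilon=0.3$, the two ramps remove at most $0.015\alpha$ and $0.15f(1.7)<0.028\alpha$ from $\int_0^2f>0.662\alpha$. Thus $m>0.36\alpha$, and the two schemes probe different curves.

If the same scalar center $c$ is used at all nodes, the proof applies conditionally on $c$, with $m$ replaced by the mean of $f$ over $[c-\varepsilon/2,c+\varepsilon/2]$. The limit is then a two-parameter cross-section.

The reduction also holds for systems. Consider $\dot x=-x+f(x(t),x(t-\Gamma))$ in $\mathbb R^d$, with $f$ bounded and Lipschitz and $\nu$ supported in a cube. Use $f(y_{k-1},y_{k-N})$ in Eq. (2). Then *Theorem 1(b) holds with $\psi_u(\theta)=x(\theta+\Gamma)$, where $x$ solves the averaged ordinary equation*

$$\dot x=-x+\bar f(x),\qquad x(0)=u,\qquad\bar f(x)=\int f(x,z)\,\nu(dz).$$

To prove this, note that Lemmas 1–3 are unchanged in the maximum norm. Put $\xi_k=f(y_{k-1},y_{k-N})-\bar f(y_{k-1})$, and let $D(0)=0$ and $\dot D=-D+\xi_k$ as before. For $k<N$, the value $y_{k-N}$ is independent of the initial values used in the earlier steps and of $y_0$. Hence $\xi_1,\dots,\xi_{N-1}$ are bounded martingale differences, while the last step contributes $O(h)$. The Azuma-Hoeffding inequality [17], applied to each component of Eq. (7), gives $\sup|D|=O(\sqrt{\log N/N})$ with probability tending to one. Finally, for $u=X_1$,

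$$|y(t)-x(t)|\le\sup|D|+\lambda\int_0^t(|y-x|+2Rh)\,ds,$$

and Gronwall's inequality gives the hypothesis of Lemma 3. Independent sampling thus retains only the $d$ dimensions of the undelayed variable.

## V. Characterizing multistability: which solutions are counted

We return to Eq. (1) and ask how often an attractor is found when the curve does not lead to it. Let

$$\Lambda^*(z)=\sup_s\left\{sz-\log\int e^{sf}\,d\nu\right\}.$$

For absolutely continuous $\psi$ with $\psi(-\Gamma)\in[a,b]$, define

$$I(\psi)=\frac1\Gamma\int_{-\Gamma}^0\Lambda^*(\dot\psi+\psi)\,d\theta,$$

and put $I=\infty$ otherwise. Since $\Lambda^*$ vanishes only at $m$, the zeros of $I$ are exactly the histories in Eq. (6).

**Theorem 2.** *Consider independent sampling with any $T_N\to\infty$. For a set of labels $\mathcal J$, let*

$$I_-=\inf\{I(\psi):J(\psi)\in\mathcal J\cup\{0\}\},\qquad I_+=\inf\{I(\psi):J(\psi)\in\mathcal J\setminus\{0\}\}.$$

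*Then*

$$-I_+\le\liminf\frac1N\log P(J_N\in\mathcal J)\le\limsup\frac1N\log P(J_N\in\mathcal J)\le-I_-.$$

*If the curve is contained in the union of the basins $B_j$ with $j\notin\mathcal J$, then $I_->0$.*

*Proof.* We first show that $Y_\Gamma$ satisfies a large deviation principle in $C$ with speed $N$ and good rate function $I$. This means that the level sets of $I$ are compact, with the usual lower bound on open sets and upper bound on closed sets.

Let $G(t)=\int_0^tf(X_{N+1-\lceil s/h\rceil})\,ds$ for $0\le t\le\Gamma$. Integration by parts gives

$$y(t)=e^{-t}X_1+G(t)-\int_0^te^{-(t-s)}G(s)\,ds. \tag{10}$$

In the last step of $G$, replace $X_1$ by an independent copy. This changes $G$ by at most $wh$, which does not affect the large deviation principle, and it makes $G$ independent of $X_1$.

Mogulskii's theorem [19, Theorem 5.1.2 and Lemma 5.1.4] concerns polygonal paths of sums of independent, identically distributed variables with finite exponential moments. It gives for $G$ the good rate function $\Gamma^{-1}\int_0^\Gamma\Lambda^*(\dot G)\,dt$ on absolutely continuous paths starting at zero, and $\infty$ elsewhere. The law of $X_1$ is fixed, so its rate is zero on $[a,b]$ and infinite outside. The rates of independent variables add. The map in Eq. (10) is continuous and one-to-one, with $\dot G=\dot y+y$. The contraction principle [19, Theorem 4.2.1] now gives the rate $I$.

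For the lower bound, take $\psi\in B_j$ with $j\in\mathcal J$. By Lemma 2(i), for large $N$ we have $J_N=j$ whenever $Y_\Gamma$ lies in a fixed open ball around $\psi$. This event has probability at least $e^{-N(I(\psi)+o(1))}$.

For the upper bound, take $0\le r<I_-$. The compact set $Q=\{I\le r\}$ lies in the basins with $j\notin\mathcal J$, so $\tau\le t$ on $Q$ for some $t$. Let $O$ be the open neighborhood of $Q$ of radius $\delta e^{-\lambda t}/2$. For large $N$, Lemma 2(i) shows that $Y_\Gamma\in O$ implies $J_N\notin\mathcal J$. The complement of $O$ is closed and $I>r$ there, so its probability is at most $e^{-N(r-o(1))}$.

Finally, $I_-$ is an infimum over a closed set, so it is attained if it is finite. It is positive when this set contains no point of the curve. ∎

When $I_->0$, finding any of these attractors with a fixed positive probability requires a number of trajectories exponential in $N$, however robust the attractors are.

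We now give two examples in which all hypotheses can be checked. They use histories of both signs. Negative values have no physiological meaning, but they provide a bistability that can be proved for every $\alpha>1$ and $\Gamma>0$.

Put $R_0=1+\sup|f|$. Choose $\mu\in(1,\alpha)$ and $s_0>0$ such that $f(x)\ge\mu\min(x,s_0)$ on $(0,R_0]$. Positive solutions stay positive and eventually stay below $R_0$. By variation of constants, a history with values in $[s,R_0]$, where $0<s\le s_0$, remains in this range. After a time $\Gamma+1$ its lower bound has grown to at least $\mu's$, with $\mu'=\mu-(\mu-1)/e>1$.

The forward invariant set $\{s_0\le\psi\le R_0\}$ therefore absorbs every set $\{s\le\psi\le s'\}$, $s>0$, in a uniform time. Since $F^\Gamma$ maps bounded sets to precompact sets, its $\omega$-limit set is an attractor $A_+$. The basin $B_+$ contains all strictly positive histories. By symmetry $A_-=-A_+$ is a second attractor, and we use these two as labels.

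**A limit that ignores the dynamics.** Take sliding boxes on $[-b,b]$ with $\varepsilon\le b$. Then $m=0$, and $\psi_u$ has the sign of $u$. Condition (B) holds, and Eq. (8) gives

$$\lim_{N\to\infty}S_N=\frac{\varepsilon}{4b-2\varepsilon}\qquad\text{for all }\alpha>1,\ n>1,\ \Gamma>0.$$

No change of the basin boundary with the parameters is recorded. For a lattice with an even number of cells, $c$ determines the sign of $u$, and the limit is zero instead.

**An attractor that disappears.** Take $n=4$, $\alpha\ge4$, $\Gamma\ge2$, and sliding boxes on $[-1/2,2]$ with $\varepsilon=0.3$. In Eq. (9) the left ramp only reduces a negative contribution, so

$$2.2\,m\ge\frac\alpha2\left(\arctan4-\arctan\frac14\right)-0.15f(1.7),$$

which gives $m>0.23\alpha\ge0.92$.

For $u>0$, the history $\psi_u$ is positive. For $-1/2\le u\le0$, write $x(s)=m+(u-m)e^{-s}$ on $[0,\Gamma]$. Then $x(\Gamma)\ge m-(m+\frac12)e^{-2}>0.72$ and $-e^sx(s)\le|u|-ms$. Since $f(x)\ge-\alpha\max(-x,0)$, for $0\le t\le\Gamma$ we obtain

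$$e^tx(\Gamma+t)=x(\Gamma)+\int_0^te^sf(x(s))\,ds\ge x(\Gamma)-\frac{\alpha u^2}{2m}>0.72-0.55>0.$$

The whole curve therefore lies in $B_+$. By Theorem 2 the fraction of $A_-$ decays exponentially in $N$, although every negative history in the sampled range belongs to $B_-$.

## VI. Bounds between basin entropy and basin fraction

Reference [9] reports parameters with many attractors and almost no entropy, and attributes this to one dominant basin. For sliding boxes, a dominant label is in fact the only possible cause of an arbitrarily small entropy, uniformly in the dimension.

**Theorem 3.** *For sliding boxes with $\varepsilon\le(b-a)/2$, put*

$$z=\frac{\pi\varepsilon}{2(b-a-\varepsilon)},\qquad g=\frac12\left(1-\frac{\sin^2z}{z^2}\right).$$

*For every $N$ and every measurable labeling,*

$$g\Big(1-\sum_jv_j^2\Big)\le S_N\le-\sum_jv_j\log v_j. \tag{11}$$

*Proof.* The upper bound is the concavity of the entropy.

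For the lower bound, let $\rho_0$ be the maximal correlation of $(c,u)$. It is the least number such that $\operatorname{Var}E[\phi(c)\mid u]\le\rho_0^2\operatorname{Var}\phi(c)$ for all square-integrable $\phi$, and it is symmetric in the two variables. By Witsenhausen's theorem [20], vectors of $N$ independent copies have the same maximal correlation. Hence $\operatorname{Var}p_j\le\rho_0^2v_j(1-v_j)$. Using $-p\log p\ge p(1-p)$,

$$S_N\ge\sum_j\big[v_j(1-v_j)-\operatorname{Var}p_j\big]\ge(1-\rho_0^2)\Big(1-\sum_jv_j^2\Big).$$

It remains to show that $1-\rho_0^2\ge g$. Let $\ell=b-a-\varepsilon\ge\varepsilon$, and translate so that $c\in[0,\ell]$. The joint density of $(c,u)$ is $1/(\varepsilon\ell)$ on $|u-c|\le\varepsilon/2$, and the density of $u$ is at most $1/\ell$. Two copies $c,c'$ that are independent given $u$ therefore have joint density at least $k(c-c')/\ell$, where $k(s)=(\varepsilon-|s|)_+/\varepsilon^2$.

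Consider the reflected kernel

$$\tilde k(c,c')=k(c-c')+k(c+c')+k(2\ell-c-c').$$

At most one of the last two terms is nonzero, and each is at most the first. Thus $\tilde k\le2k(c-c')$. Moreover, $\tilde k$ is a symmetric Markov kernel on $[0,\ell]$, with eigenfunctions $\cos(j\pi c/\ell)$ and eigenvalues $\sin^2(jz)/(jz)^2$. For $j\ge1$ these eigenvalues are at most $\sin^2z/z^2$. Therefore

$$E\operatorname{Var}(\phi(c)\mid u)=\tfrac12E[\phi(c)-\phi(c')]^2\ge\frac1{4\ell}\iint\tilde k(c,c')\,[\phi(c)-\phi(c')]^2\,dc\,dc'\ge g\operatorname{Var}\phi(c).$$

This is the required inequality. ∎

Suppose now that the curve lies in $B_1$, and let $d=1-v_1$. Equation (11) gives $2g\,d(1-d)\le S_N\le d\log(eK/d)$, so $S_N$ and $d$ have the same exponential rate. Theorem 2 with $\mathcal J=\{0,2,\dots,K\}$ yields

$$0<\inf_{C\setminus B_1}I\le\liminf\frac{-\log S_N}N\le\limsup\frac{-\log S_N}N\le\inf_{B_2\cup\dots\cup B_K}I.$$

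In the second example of Sec. V, the stochastic basin entropy of a bistable system thus vanishes exponentially as the discretization is refined.

## VII. Stochastic basin entropy in infinite dimension

The collapse occurs because the correlation time of the sampled history is one step, which tends to zero. We keep it fixed instead. Gaussian laws on histories have been used to study the evolution of densities [5,6], and here we use them to define boxes as well.

Choose a correlation time $t_c>0$ and a box size $\sigma\in(0,1)$, and put $\rho=\sqrt{1-\sigma^2}$. Let $V$ and $Z$ be independent centered Ornstein-Uhlenbeck processes on $[-\Gamma,0]$ with covariance $e^{-|\theta-\theta'|/t_c}$. With $\Phi$ the standard normal distribution function, define

$$W=\rho V+\sigma Z,\qquad\varphi=a+(b-a)\Phi(W),\qquad X_i=\varphi((1-i)h). \tag{12}$$

The box $\mathbf c$ is the vector of nodal values of $V$. Each trajectory in that box uses a new $Z$.

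Every $X_i$ is uniform on $[a,b]$, as for the lattice. The nodal values are generated exactly, in $O(N)$ operations, by starting from a standard normal value and iterating

$$V(\theta+h)=e^{-h/t_c}V(\theta)+\sqrt{1-e^{-2h/t_c}}\;\zeta,$$

with a fresh standard normal $\zeta$ at each step.

On the space of histories we define

$$S_\infty=H(J(\varphi)\mid V),\qquad v_j^\infty=P(J(\varphi)=j).$$

We also put $\eta(p)=-p\log p$ and

$$\Psi(v)=E\,\eta\!\left(\Phi\!\left(\frac{\Phi^{-1}(v)-\rho\zeta}{\sigma}\right)\right).$$

The function $\Psi$ is continuous on $[0,1]$, vanishes at the endpoints, and is positive in between.

**Theorem 4.** *For the sampling in Eq. (12) the following hold.*

*(a) For transients admissible for $\varphi$, we have $S_N\to S_\infty$ and $v_j\to v_j^\infty$.*

*(b) For $j\ge1$, $v_j^\infty>0$ if and only if $B_j$ contains a history with values in $[a,b]$.*

*(c) For every $N$,*

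$$\sum_j\Psi(v_j)\le S_N\le\sum_j\eta(v_j), \tag{13}$$

*and the same bounds hold for $S_\infty$ and $v_j^\infty$. The lower bound is an equality when the labels divide the nodal values of $W$ into two half-spaces.*

*In particular, $S_\infty>0$ whenever two basins meet the sampled region.*

*Proof.* (a) On $[0,\Gamma]$, the map and the solution of Eq. (1) with history $\varphi$ start from the same value. Their forcings differ by at most $\lambda\omega_\varphi(h)$, where $\omega_\varphi$ is the modulus of continuity. Hence

$$\|Y_\Gamma-F^\Gamma\varphi\|\le\lambda\,\omega_\varphi(h).$$

Almost surely, $\varphi$ is Hölder continuous with every exponent below $1/2$. Lemma 3 applies with $\psi=F^\Gamma\varphi$, which has the same label as $\varphi$.

The conditional law of the nodal values of $W$, given the whole path $V$, depends only on $\mathbf c$. Thus $S_N=H(J_N\mid V)$, and Eq. (5) proves (a).

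(b) The process $W$ has the law of $e^{-\theta/t_c}\mathcal B(e^{2\theta/t_c})$, where $\mathcal B$ is a Brownian motion. It therefore gives positive probability to every nonempty open subset of $C$. The map $W\mapsto\varphi$ is continuous, and its image is dense among the histories with values in $[a,b]$. Since $B_j$ is open, the claim follows.

(c) A common linear change of variables turns the nodal values of $V$ and $Z$ into independent standard Gaussian vectors. We use Borell's theorem [21], in the form stated in Ref. [22]. Among measurable sets $U$ of given Gaussian measure, half-spaces maximize $E\,\phi(P(W\in U\mid V))$ for every increasing convex $\phi$.

Apply this to the functions $\phi(p)=(p-t)_+$. The mean of $P(W\in U\mid V)$ is fixed, and every continuous convex function on $[0,1]$ is a uniform limit of affine functions plus positive combinations of these $\phi$. The conclusion therefore extends to $\phi=-\eta$.

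For a half-space of measure $v$, the conditional probability has the law of $\Phi((\Phi^{-1}(v)-\rho\zeta)/\sigma)$. Hence $E\eta(p_j)\ge\Psi(v_j)$, with equality for half-spaces. Summing over $j$ gives the lower bound, and concavity gives the upper one. The bounds pass to the limit by (a), using transients that satisfy (A). ∎

For two labels, the Gaussian inequality behind Eq. (13) is the theorem of Kindler, O'Donnell and Witmer [22].

Equation (4) and Theorem 4(a) together show that $\hat S$ estimates $S_\infty$ to any prescribed accuracy and confidence once $N$ is large. The required $N_b$ and $L$ do not depend on $N$. In the second example of Sec. V, the new entropy converges to a positive value while that of Ref. [9] tends to zero. If $[a,b]=[0,\max f]$, the sampled region contains every attractor in the nonnegative cone, and each of them receives a positive fraction.

## VIII. Conclusions

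We have determined what the stochastic basin entropy measures when the discretization is refined. With independent coordinates, its limit is the basin entropy of the single curve in Eq. (6). It therefore retains the dependence on a cross-section that random sampling was meant to remove. With correlated coordinates, it converges to an entropy on the space of histories that detects every basin in the sampled region. The cost per trajectory is essentially the same, and the number of trajectories does not grow with the dimension.

These results do not invalidate the computations of Ref. [9] as a description of the 396-dimensional map, and we do not claim that this dimension is already asymptotic. By Eq. (7),

$$\operatorname{Var}D(\Gamma)=(1-e^{-2\Gamma})\tanh(h/2)\operatorname{Var}f(u).$$

For $\Gamma=18$ and $N=396$, the spread around the curve is still about 15% of the standard deviation of $f(u)$.

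We have not determined which basins the curve crosses for positive histories at those parameters, nor proved that the two exponents in Theorem 2 coincide. The correlation time $t_c$, like the box size, is a modelling choice and should be reported together with the entropy.
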